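\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Ts}{\mathcal{T}^{\mathrm{stoch}}}
\newcommand{\Tr}{\mathcal{T}^{\mathrm{stoch}}_{\mathrm{rev}}}
\newcommand{\Sd}{\hat{\mathfrak{S}}}

\title{Duality of Dynamic Stochastic Higher Spin Vertex Models,\\ using Splitting and Merging of Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

We give an elementary proof of the theorem of Kuan and Zhou \cite{KZ} that the dynamic stochastic higher spin vertex model is dual to a non-dynamic one, with a product of ${}_3\varphi_2$ functions as the duality function. Starting from the explicit weights, we write a vertex as four moves, each of which splits a lattice site in two or merges two neighboring sites. The duality function turns splitting into merging and merging into splitting.

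The argument needs no quantum group, twister, Yang--Baxter equation or infinite-spin limit. It also proves the duality relation for generic complex spins.

\section{Introduction}

A Markov duality expresses observables of one process through a second process, which is often easier to study. For dynamic models, whose transition probabilities depend on a height function, the second process can be an ordinary non-dynamic one. Borodin and Corwin \cite{BC20} found such a duality for the dynamic ASEP of Borodin \cite{BOR17}. Kuan and Zhou \cite{KZ} found one for the dynamic stochastic higher spin vertex models of Aggarwal \cite{AA18}.

The proof in \cite{KZ} builds the duality function from a row of dynamical $R$-matrices of $U_q(\mathfrak{sl}_2)$. It uses the Drinfeld twister, the dynamical Yang--Baxter equation, a transposition formula and ground state transformations. The ${}_3\varphi_2$ functions come from $q$-$6j$ symbols as an auxiliary spin tends to infinity, and the resulting process is identified with Aggarwal's through his fusion recursion.

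Here we prove the same theorem directly from the formulas for the weights and for the duality function. There are two observations.
\begin{enumerate}
\item Splitting a site at random is dual to merging two sites. The reason is that the ${}_3\varphi_2$ is a Newton interpolation coefficient of a polynomial whose roots form two geometric progressions, one for the particles and one for the holes. Merging sites multiplies these polynomials, and splitting a site shares out the roots.
\item A vertex is the sequence ``split, merge, split, merge,'' where the spectral parameter determines the spin of the first piece. Read backwards, this sequence is again a vertex.
\end{enumerate}
The only results we quote are the $q$-Chu--Vandermonde sums, the $q$-Pfaff--Saalsch\"utz sum and Bailey's transformation. The last two serve only to rewrite the weights, in steps where the duality function does not appear.

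Several of the ideas come from earlier work. Splitting and merging kernels underlie stochastic fusion \cite{CP16,Kuan19}, and Redig and Sau \cite{RS17} used them to obtain self-duality for exchange models. For non-dynamic weights, the factorization in Proposition~\ref{prop:factor} and the symmetry in Proposition~\ref{prop:mirror} correspond to results of Bosnjak and Mangazeev \cite{BM16}. Rational continuation in the spin is used there and in \cite{KMMO16}. Rosengren \cite{Ros07} treated $q$-Racah polynomials and ${}_{10}W_9$ series as connection coefficients, computed in two triangular steps. Lemma~\ref{lem:gen} is a limiting case of his generating function (see also \cite{KVdJ98}), and Sections~\ref{sec:merge} and~\ref{sec:mirror} follow his method. Section~\ref{sec:split} combines Hall--Littlewood symmetrization \cite[Chapter III]{Mac95} with the idea of recognizing a symmetric polynomial by its zeros \cite{KS96}.

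In continuous time, the closest results are those of Groenevelt and Wagenaar \cite{GW24}, who obtained $q$-Hahn and $q$-Racah dualities for a higher spin dynamic ASEP from twisted primitive elements, and those of Wagenaar \cite{Wag25} for a dynamic inclusion process.

\section{Preliminaries and Notations}

Throughout, $Q=q^2$. Parameters are generic unless we specialize them. Our identities are between rational functions, so they persist wherever their terms are defined. In an expression such as $x/yz$, everything after the slash is in the denominator.

\subsection{Basic Hypergeometric Series}

For $k\ge0$, put $(x)_k=(x;Q)_k=\prod_{r=0}^{k-1}(1-xQ^r)$ and $(x)_{-k}=1/(xQ^{-k})_k$. We abbreviate $(x,y,\dots)_k=(x)_k(y)_k\cdots$ and $\qb nk=(Q)_n/(Q)_k(Q)_{n-k}$. For all integers $k,l$,
\begin{equation}\label{eq:reflect}
(x)_{k+l}=(x)_k(xQ^k)_l,\qquad (x)_k=(-x)^kQ^{\binom k2}(Q^{1-k}/x)_k .
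\end{equation}
We call the second rule \emph{reflection}. We use the terminating series
\begin{gather*}
{}_3\varphi_2\left(\begin{matrix}x_1,x_2,x_3\\y_1,y_2\end{matrix};Q,Q\right)=\sum_{k\ge0}\frac{(x_1,x_2,x_3)_k}{(Q,y_1,y_2)_k}Q^k,\\
{}_{10}W_9(A;x_1,\dots,x_7)=\sum_{k\ge0}\frac{1-AQ^{2k}}{1-A}\frac{(A)_k}{(Q)_k}Q^k\prod_{r=1}^7\frac{(x_r)_k}{(AQ/x_r)_k}.
\end{gather*}

A \emph{string} is a geometric progression $\sigma(x,k)=\{xQ^{-1},xQ^{-2},\dots,xQ^{-k}\}$, listed in this order. Let $\zeta$ be an indeterminate and set
\[
[x]_k=\prod_{w\in\sigma(x,k)}(\zeta-w),\qquad\text{so that}\qquad [x]_k\,[xQ^{-k}]_l=[x]_{k+l}.
\]
In this notation, the two $q$-Chu--Vandermonde sums \cite[(II.7), (II.6)]{GR04} read
\begin{align}
[x]_n&=\sum_{k=0}^n\frac{(Q^{-n},y/x)_k}{(Q)_k}\,x^k\,[y]_{n-k},\label{eq:V1}\\
[x]_n&=\sum_{k=0}^n\frac{(Q^{-n},Q^{-n}x/y)_k}{(Q)_k}\,(-Q^ny)^kQ^{-\binom k2}\,[yQ^{n-k}]_{n-k}.\label{eq:V2}
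\end{align}
The $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR04} is
\begin{equation}\label{eq:PS}
{}_3\varphi_2\left(\begin{matrix}Q^{-n},\ \alpha,\ \zeta/\alpha\beta\\ \zeta,\ Q^{1-n}/\beta\end{matrix};Q,Q\right)=\frac{(\zeta/\alpha,\alpha\beta)_n}{(\zeta,\beta)_n}.
\end{equation}

Finally, for $x_1\cdots x_6=A^3Q^{n+2}$ let
\begin{equation}\label{eq:Vdef}
V_n(A;x_1,\dots,x_6)=\frac{(AQ/x_1,\dots,AQ/x_6)_n}{A^n(AQ)_n}\;{}_{10}W_9(A;x_1,\dots,x_6,Q^{-n}).
\end{equation}
This is a Laurent polynomial in the $x_r$. The normalization (compare \cite{LVdJ07}) absorbs the prefactors in Bailey's transformation \cite[(III.28)]{GR04} and in the reversal of the order of summation. These two identities become, respectively,
\begin{align}
V_n(A;x_1,\dots,x_6)&=V_n(\theta A;\theta x_1,\theta x_2,\theta x_3,x_4,x_5,x_6),\qquad \theta=AQ/x_1x_2x_3,\label{eq:Bailey}\\
V_n(A;x_1,\dots,x_6)&=V_n(Q^{-2n}/A;\,Q^{-n}x_1/A,\dots,Q^{-n}x_6/A).\label{eq:reverse}
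\end{align}

\subsection{The Dynamic Stochastic Higher Spin Vertex Model}

A vertex receives $i_1$ vertical and $j_1$ horizontal arrows, and emits $i_2$ vertical and $j_2$ horizontal arrows. It has a horizontal spin $J$, a vertical spin $I$, a spectral parameter $z$ and a dynamic parameter $\lambda$. We record these as
\[
\alpha=Q^{-2J},\qquad \beta=Q^{-2I},\qquad v=1/zQ,\qquad \gamma=\alpha\beta/v,\qquad a=e^{-2\pi\mathbf i\lambda},
\]
and call $\alpha,\beta$ \emph{spin parameters}. The weight is zero unless $i_1+j_1=i_2+j_2$. In that case, put $M=i_1+j_1$, $\delta=i_1-j_2=i_2-j_1$ and $\kappa=a\alpha Q^{2j_1}$. The weight of \cite[Definition 1.1]{AA18} is
\begin{equation}\label{eq:weights}
\begin{aligned}
&S_a(i_1,j_1;i_2,j_2)=\alpha^{\delta}\Big(\frac{\alpha}{\gamma}\Big)^{j_1}
\frac{(Q^{\delta+1})_{j_2}\,(\alpha Q^{j_2},\beta Q^{\delta})_{j_1}\,(\beta/\gamma)_\delta}{(v)_M\,(Q)_{j_2}\,(\alpha Q^{j_2})_{j_1-j_2}}\\
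&\quad\times\frac{(Q^{-i_1}\alpha/\gamma\kappa)_{j_2}\,(Q^{1-i_1}\gamma/\beta\kappa,\;Q/\kappa)_{j_1}\,(Q^{j_2-2i_1+1}/\beta\kappa)_\delta}
{(Q^{1-j_2}/\kappa,\;Q^{1-\delta}\alpha/\beta\kappa)_{j_1}\,(Q^{j_2-2i_1}\alpha/\beta\kappa)_{j_2}\,(Q^{1-2\delta}\alpha/\beta\kappa)_\delta}\\
&\quad\times{}_{10}W_9\Big(\frac{Q^{-j_2}}{\kappa};\ \frac{\alpha Q^{j_1}}{\kappa},\ \frac{Q^{\delta}\beta}{\gamma},\ \frac{Q^{1-i_1}}{\beta\kappa},\ Q^{-j_2},\ \frac{Q^{\delta+1}\gamma}{\alpha},\ \frac{Q^{-i_1}}{\kappa},\ Q^{-j_1}\Big).
\end{aligned}
\end{equation}
The series runs over $k\le\min(j_1,j_2)$. In its $k$th term, the quotient $(Q^{\delta+1})_{j_2}/(Q^{\delta+1})_k$ is read as $(Q^{\delta+k+1})_{j_2-k}$, which matters when $\delta<0$.

Now take sites $1,\dots,N$ with spins $I_i$ and spin parameters $\alpha_i=Q^{-2I_i}$. A configuration is a vector $\mu\in\mathbb Z_{\ge0}^N$, and $N_{[1,i]}(\mu)=\mu_1+\dots+\mu_i$. When the $2I_i$ are positive integers, we call $\mu$ \emph{admissible} if $\mu_i\le2I_i$ for all $i$. The dynamic parameter at site $i$ is
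\begin{equation}\label{eq:ai}
a_i=a\,\alpha_1\cdots\alpha_{i-1}\,Q^{2N_{[1,i-1]}(\mu)}.
\end{equation}

Rows of transition matrices are indexed by the initial state. Two such matrices act on the sites $i,i+1$.
\begin{itemize}
\item The dynamic update $\check S_{i,i+1}$ changes their spin parameters from $(\alpha,\beta)$ to $(\beta,\alpha)$. It changes their occupation numbers from $(j_1,i_1)$ to $(i_2,j_2)$ with weight $S_{a_i}(i_1,j_1;i_2,j_2)$.
\item The non-dynamic update $\Sd_{i,i+1}$ changes their spin parameters from $(\beta,\alpha)$ to $(\alpha,\beta)$. It changes their occupation numbers from $(i_1,j_1)$ to $(j_2,i_2)$ with weight $\mathfrak S(i_1,j_1;i_2,j_2)$. Here $\mathfrak S$ is $S_0$, the weight at $\lambda=-\mathbf i\infty$, with $q$ and $z$ inverted. This inverts $Q,\alpha,\beta,\gamma$ and $v$.
\end{itemize}
As in \cite[Section 4]{KZ}, the model with asymmetry to the right and the non-dynamic model with asymmetry to the left have the transition matrices
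\begin{equation}\label{eq:T}
\Ts=\check S_{1,2}\check S_{2,3}\cdots\check S_{N-1,N},\qquad \Tr=\Sd_{N-1,N}\cdots\Sd_{2,3}\Sd_{1,2}.
\end{equation}
The first carries the spins $(I_1,\dots,I_N)$ to $(I_2,\dots,I_N,I_1)$, and the second carries them back. We allow $z$ to depend on $i$, with the same value in $\check S_{i,i+1}$ and $\Sd_{i,i+1}$.

\begin{remark}
Aggarwal's $q,J,s^2,su$ are our $Q,2J,\beta,v$. The letters $I,J$ in the formula for the fused weights in \cite{KZ} likewise stand for the capacities $2I,2J$. Our normalization $su=1/zq^2$ reproduces the six vertex weights of \cite{KZ}. The normalization $u=1/zq^2$ printed there only rescales $z$ at each vertex, so it is also covered.
\end{remark}

\section{Main Results}

\begin{definition}
Markov chains $\mu(t)$ and $\xi(t)$ with transition matrices $P$ and $\hat P$ are dual with respect to a function $D(\mu,\xi)$ if $PD=D\hat P^{\top}$.
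\end{definition}

Iterating this relation gives $\mathbf E_\mu[D(\mu(t),\xi)]=\mathbf E_\xi[D(\mu,\xi(t))]$ for every $t$. If the steps vary in time, the same holds when the dual chain takes its steps in the opposite order. When a step changes the spins, $D$ is always evaluated with the spins carried by its two arguments. Nonnegativity of the weights is needed only for the probabilistic reading of the identities below.

\begin{theorem}[Kuan--Zhou \cite{KZ}]\label{thm:main}
Let $2I_1,\dots,2I_N$ be positive integers, $I=(I_1,\dots,I_N)$ and $c\in\mathbb C$. On admissible configurations,
\[
\Ts\,\mathcal D_c=\mathcal D_c\,(\Tr)^{\top},
\]
where
\begin{align*}
\mathcal D_c(\mu,\xi)=\prod_{i=1}^N&\left(e^{-2\pi\mathbf i\lambda}q^{2(-c+N_{[1,i-1]}(\mu+\xi-2I)+\mu_i-2I_i)};q^2\right)_{2I_i-\mu_i}\\
&\times{}_3\varphi_2\left(\begin{matrix}q^{-2(2I_i-\mu_i)},\ q^{-2\xi_i},\ e^{-2\pi\mathbf i\lambda}q^{2(2N_{[1,i-1]}(\mu-I)+\mu_i-2I_i)}\\
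q^{-4I_i},\ e^{-2\pi\mathbf i\lambda}q^{2(-c+N_{[1,i-1]}(\mu+\xi-2I)+\mu_i-2I_i)}\end{matrix};q^2,q^2\right)\\
&\times q^{-4I_iN_{[1,i-1]}(\xi)-2\xi_iN_{[1,i]}(\mu)}.
\end{align*}
\end{theorem}

We deduce this from a statement about one vertex and arbitrary spins. For nonnegative integers $\mu,\xi$, let
\begin{equation}\label{eq:d}
d_\alpha(\mu,\xi\mid p,h,g)=(pQ^{-\mu})^{\xi}\sum_{k=0}^{\xi}\frac{(Q^{-\xi},\,\alpha Q^{\mu},\,\alpha Q^{\mu}h/p)_k}{(Q,\alpha)_k}\,Q^k\,(\alpha Q^{\mu+k}g/p)_{\xi-k}.
\end{equation}
Fix $b\in\mathbb C$. For configurations $\mu,\xi$, put
\begin{equation}\label{eq:D}
D(\mu,\xi)=\prod_{i=1}^N\alpha_i^{N_{[1,i-1]}(\xi)}\,d_{\alpha_i}(\mu_i,\xi_i\mid p_i,h_i,g_i),
\end{equation}
where
\[
(p_1,h_1,g_1)=(1,a,b),\qquad (p_{i+1},h_{i+1},g_{i+1})=(p_iQ^{-\mu_i},\ h_i\alpha_iQ^{\mu_i},\ g_i\alpha_iQ^{\xi_i}).
\]
Note that $h_i/p_i=a_i$.

\begin{theorem}\label{thm:local}
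For generic complex spin parameters and $1\le i<N$,
\[
\check S_{i,i+1}\,D=D\,\Sd_{i,i+1}^{\top}.
\]
\end{theorem}

\begin{remark}
Since the relation holds vertex by vertex, it applies to any sequence of updates. For a rectangle with several rows, take as sites the edges crossed by a down-right path from the top left corner to the bottom right corner. Moving the path across a vertex applies one matrix $\check S_{i,i+1}$, and \eqref{eq:ai} accounts for the change of the dynamic parameter from row to row.
\end{remark}

\begin{remark}
The function $\mathcal D_c$ is a polynomial in $a$ and $b=aQ^{-c}$. Its dual $q$-Krawtchouk degeneration and its non-dynamic degeneration are the specializations $b=0$ and $a=0$.
\end{remark}

\begin{example}
Let $N=2$ and $I_1=I_2=\frac12$. On the states $01,10$, we have $\check S=\mathrm{Id}+\frac{z-1}{zQ-1}L_a$ and $\Sd=\mathrm{Id}+\frac{z-1}{zQ-1}L_0$, where
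\[
L_a=\frac1{1-a}\begin{bmatrix}a-Q&Q-a\\1-aQ&aQ-1\end{bmatrix},\qquad
\mathcal D_c=Q^{-2}\begin{bmatrix}Q-b&a-b\\aQ-b&1-b\end{bmatrix}.
\]
These are the middle blocks of the two-site matrices in \cite[Section 3]{KZ}, and $L_a\mathcal D_c=\mathcal D_cL_0^{\top}$.
\end{example}

\section{Splitting and Merging Framework}

We now let the number of sites vary. For $k,l\ge0$, define
\begin{equation}\label{eq:Lambda}
\Lambda_a^{\alpha,\beta}(k,l)=\qb{k+l}{k}\alpha^l\,\frac{(\alpha)_k(\beta)_l}{(\alpha\beta)_{k+l}}\cdot
\frac{(a\alpha\beta Q^{k+l})_k\,(aQ^{k+1})_l}{(a\alpha Q^k)_k\,(a\alpha Q^{2k+1})_l}.
\end{equation}
For fixed $k+l$ these are $q$-Racah weights, and at $a=0$ they are $q$-Hahn weights. There are two kinds of moves.
\begin{itemize}
\item A \emph{merge} replaces two neighboring sites with spin parameters $(\alpha,\beta)$ by one site with spin parameter $\alpha\beta$. The occupation numbers are added, with weight $1$.
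\item A \emph{split} replaces a site $i$ with spin parameter $\alpha\beta$ by two sites with spin parameters $(\alpha,\beta)$. Its occupation number $k+l$ becomes $(k,l)$ with weight $\Lambda_{a_i}^{\alpha,\beta}(k,l)$.
\end{itemize}
For a sequence $\pi$ of moves, let $K_a(\pi)$ be the product of their transition matrices. Let $\pi^{-1}$ visit the same vectors of spin parameters in the opposite order, so that splits and merges are interchanged.

\begin{theorem}\label{thm:moves}
For every sequence of moves, $K_a(\pi)\,D=D\,K_0(\pi^{-1})^{\top}$.
\end{theorem}

To apply this to the vertex model, let $\pi$ be the following four moves, performed on the sites $i,i+1$:
\begin{equation}\label{eq:path}
(\alpha,\beta)\xrightarrow{\ \text{split}\ }(\gamma,\alpha/\gamma,\beta)\xrightarrow{\ \text{merge}\ }(\gamma,v)
\xrightarrow{\ \text{split}\ }(\gamma,\beta/\gamma,\alpha)\xrightarrow{\ \text{merge}\ }(\beta,\alpha).
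\end{equation}
The next two propositions concern the weights alone.

\begin{proposition}\label{prop:factor}
For the sequence \eqref{eq:path}, $\check S_{i,i+1}=K_a(\pi)$.
\end{proposition}

\begin{proposition}\label{prop:mirror}
For the sequence \eqref{eq:path}, $\Sd_{i,i+1}=K_0(\pi^{-1})$.
\end{proposition}

Together with Theorem~\ref{thm:moves}, they prove Theorem~\ref{thm:local}. It remains to specialize the spins.

\begin{proposition}\label{prop:finite}
Let $2I_1,\dots,2I_N$ be positive integers. Then the relation in Theorem~\ref{thm:local} holds with all matrices restricted to admissible configurations. On these configurations, with $b=aQ^{-c}$,
\[
D(\mu,\xi)=(b)_{N_{[1,N]}(\mu+\xi-2I)}\;\mathcal D_c(\mu,\xi).
\]
\end{proposition}

The factor relating $D$ to $\mathcal D_c$ is conserved by both updates. Hence $\check S_{i,i+1}\mathcal D_c=\mathcal D_c\Sd_{i,i+1}^{\top}$ for generic $b$, and then for all $b$ because $\mathcal D_c$ is a polynomial in $b$. Moving $\mathcal D_c$ through the $N-1$ factors of $\Ts$ in \eqref{eq:T} proves Theorem~\ref{thm:main}.

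\section{Proofs of Splitting and Merging Framework}

It suffices to prove Theorem~\ref{thm:moves} for one move, between a site $i$ with spin parameter $\alpha\beta$ and a pair of sites with spin parameters $(\alpha,\beta)$. The factors of \eqref{eq:D} that belong to other sites are unaffected by the move, and so is the factor $(\alpha\beta)^{N_{[1,i-1]}(\xi)}$.

In this section $\mu$ and $\xi$ denote integers, and $(p,h,g)=(p_i,h_i,g_i)$. What remains of $D$ is $d_{\alpha\beta}(\mu,\xi\mid p,h,g)$ for the single site, and
\[
d^{(2)}(\mu_1,\mu_2;\xi_1,\xi_2)=\beta^{\xi_1}\,d_\alpha(\mu_1,\xi_1\mid p,h,g)\,d_\beta(\mu_2,\xi_2\mid p',h',g')
\]
for the pair, where $(p',h',g')=(pQ^{-\mu_1},h\alpha Q^{\mu_1},g\alpha Q^{\xi_1})$. The claims for a merge and for a split are therefore
\begin{align}
d_{\alpha\beta}(\mu_1+\mu_2,\xi\mid p,h,g)&=\sum_{\xi_1+\xi_2=\xi}\Lambda_0^{\alpha,\beta}(\xi_1,\xi_2)\,d^{(2)}(\mu_1,\mu_2;\xi_1,\xi_2),\label{eq:merge}\\
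d_{\alpha\beta}(\mu,\xi_1+\xi_2\mid p,h,g)&=\sum_{\mu_1+\mu_2=\mu}\Lambda_{h/p}^{\alpha,\beta}(\mu_1,\mu_2)\,d^{(2)}(\mu_1,\mu_2;\xi_1,\xi_2).\label{eq:split}
\end{align}
For fixed occupation numbers, both are rational in $\alpha$ and $\beta$. So we may assume that $\alpha=Q^{-m}$ and $\beta=Q^{-n}$, where $m,n$ are arbitrary integers larger than $\mu_1+\mu_2$ and $\xi_1+\xi_2$.

\subsection{A Generating Function}

Put $\rho_\alpha(\xi)=\alpha^{-\xi}(\alpha)_\xi/(Q)_\xi$.

\begin{lemma}\label{lem:gen}
For $\alpha=Q^{-m}$ and $0\le\mu\le m$,
\[
[p]_\mu\,[h]_{m-\mu}=\sum_{\xi=0}^m\rho_\alpha(\xi)\,d_\alpha(\mu,\xi\mid p,h,g)\,[g]_{m-\xi}.
\]
\end{lemma}

\noindent\textbf{Proof.}
Let $\nu=m-\mu$, so that $Q^{-\nu}=\alpha Q^\mu$. Expand $[h]_\nu$ by \eqref{eq:V2} with $y=p$. Since $[pQ^{\nu-k}]_{\nu-k}[p]_\mu=[pQ^{\nu-k}]_{m-k}$, this gives
\[
[p]_\mu[h]_\nu=\sum_{k}\frac{(Q^{-\nu},Q^{-\nu}h/p)_k}{(Q)_k}(-Q^\nu p)^kQ^{-\binom k2}\,[pQ^{\nu-k}]_{m-k}.
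\]
By \eqref{eq:V1} with $y=g$,
\[
[pQ^{\nu-k}]_{m-k}=\sum_{\xi=k}^m\frac{(\alpha Q^k,\,Q^{k-\nu}g/p)_{\xi-k}}{(Q)_{\xi-k}}(pQ^{\nu-k})^{\xi-k}\,[g]_{m-\xi}.
\]
Now substitute
\[
\frac{(\alpha Q^k)_{\xi-k}}{(Q)_{\xi-k}}=\frac{(\alpha)_\xi}{(Q)_\xi}\,\frac{(Q^{-\xi})_k}{(\alpha)_k}\,(-1)^kQ^{\xi k-\binom k2}.
\]
The monomials multiply to $(pQ^\nu)^\xi Q^k=\alpha^{-\xi}(pQ^{-\mu})^\xi Q^k$, and we obtain \eqref{eq:d}. Q.E.D.

\subsection{Proof of Theorem \ref{thm:moves} for a Merge}\label{sec:merge}

With $\mu=\mu_1+\mu_2$, the strings of the two sites join up:
\[
[p]_\mu[h]_{m+n-\mu}=\big([p]_{\mu_1}[h]_{m-\mu_1}\big)\big([p']_{\mu_2}[h']_{n-\mu_2}\big),\qquad
[g]_{m-\xi_1}[g']_{n-\xi_2}=[g]_{m+n-\xi_1-\xi_2}.
\]
Use Lemma~\ref{lem:gen} to expand the first bracket in the $[g]_{m-\xi_1}$, and then, in each term, the second bracket in the $[g']_{n-\xi_2}$. Compare the coefficient of $[g]_{m+n-\xi}$ with the one that the lemma gives for $[p]_\mu[h]_{m+n-\mu}$. The result is \eqref{eq:merge}, because
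\[
\frac{\rho_\alpha(\xi_1)\rho_\beta(\xi_2)}{\rho_{\alpha\beta}(\xi_1+\xi_2)}=\beta^{\xi_1}\Lambda_0^{\alpha,\beta}(\xi_1,\xi_2).
\]
Q.E.D.

\subsection{Proof of Theorem \ref{thm:moves} for a Split}\label{sec:split}

We replace the two strings by free variables. For a set $X$ of $m$ variables, define $E_k(X\mid g)$ by
\[
\prod_{x\in X}(\zeta-x)=\sum_{k=0}^m\rho_{Q^{-m}}(k)\,E_k(X\mid g)\,[g]_{m-k},
\]
and likewise for sets of any other size. These polynomials have three properties.
\begin{enumerate}
\item[(i)] $E_k$ is a linear combination of the elementary symmetric polynomials $e_0,\dots,e_k$, and the coefficient of $e_k$ is nonzero. This holds because $[g]_l$ is monic of degree $l$.
\item[(ii)] $E_k(X\mid g)=0$ if $X\supseteq\sigma(g,m-k+1)$, because the product is then divisible by $[g]_{m-k+1}$.
\item[(iii)] $E_k(\sigma(p,\mu)\cup\sigma(h,m-\mu)\mid g)=d_\alpha(\mu,k\mid p,h,g)$, by Lemma~\ref{lem:gen}.
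\end{enumerate}
Let $\xi=\xi_1+\xi_2$. For a set $W$ of $m+n$ variables, define
\[
F(W)=\beta^{\xi_1}\qb{m+n}{m}^{-1}\sum_{\substack{W=X\sqcup Y\\|X|=m}}\Omega(X,Y)\,E_{\xi_1}(X\mid g)\,E_{\xi_2}(Y\mid g'),
\qquad \Omega(X,Y)=\prod_{\substack{x\in X\\y\in Y}}\frac{Qx-y}{x-y}.
\]
Suppose that $W$ is specialized to distinct values that include a string. Then $\Omega(X,Y)=0$ unless $X$ meets that string in an initial segment, since otherwise some factor $Qx-y$ vanishes. We use this twice.

\medskip
\emph{Step 1: $F(W)$ is a constant multiple of $E_\xi(W\mid g)$.}
The function $F$ is symmetric and has at most simple poles where two variables coincide, so it is a polynomial. It has degree at most $1$ in each variable and total degree at most $\xi$. It is therefore a linear combination of $e_0,\dots,e_\xi$.

Let $W$ consist of $\sigma(g,m+n-\xi+1)$ and $\xi-1$ free variables. (For $\xi=0$ there is nothing to prove.) In a term with $\Omega\ne0$, either $X\supseteq\sigma(g,m-\xi_1+1)$ or $Y\supseteq\sigma(g',n-\xi_2+1)$. By (ii), both $F$ and $E_\xi$ vanish at such $W$.

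By (i), we can subtract a multiple of $E_\xi$ from $F$ to leave a combination of $e_0,\dots,e_{\xi-1}$, which also vanishes at such $W$. But $e_0(W),\dots,e_{\xi-1}(W)$ have degrees $0,\dots,\xi-1$ in the free variables, so this combination is zero.

\medskip
\emph{Step 2: evaluation on two strings.}
Let $W=\sigma(p,\mu)\cup\sigma(h,m+n-\mu)$, for any $0\le\mu\le m+n$. The surviving terms have
\[
X=\sigma(p,\mu_1)\cup\sigma(h,m-\mu_1),\qquad Y=\sigma(p',\mu_2)\cup\sigma(h',n-\mu_2),
\]
with $\mu_1+\mu_2=\mu$, $\mu_1\le m$ and $\mu_2\le n$. On a pair of strings, $\Omega$ telescopes:
\[
\Omega\big(\sigma(x,k),\sigma(y,l)\big)=\frac{(Qx/y)_l}{(Q^{1-k}x/y)_l}=Q^{kl}\frac{(Q^{-l}y/x)_k}{(y/x)_k}.
\]
Write $a$ for $h/p$. The pairs $(p,p')$, $(h,h')$, $(h,p')$, $(p,h')$ give, in this order,
\[
\Omega(X,Y)=\qb{\mu}{\mu_1}\cdot\qb{m+n-\mu}{m-\mu_1}\cdot\frac{(aQ^{\mu_1+1})_{\mu_2}}{(a\alpha Q^{2\mu_1+1})_{\mu_2}}\cdot
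Q^{\mu_1(n-\mu_2)}\frac{(a\alpha\beta Q^{\mu})_{\mu_1}}{(a\alpha Q^{\mu_1})_{\mu_1}}.
\]
By reflection,
\[
Q^{\mu_1(n-\mu_2)}\qb{m+n-\mu}{m-\mu_1}=\qb{m+n}{m}\alpha^{\mu_2}\frac{(\alpha)_{\mu_1}(\beta)_{\mu_2}}{(\alpha\beta)_\mu},
\]
so $\Omega(X,Y)=\qb{m+n}{m}\Lambda_a^{\alpha,\beta}(\mu_1,\mu_2)$. By (iii), $F(W)$ is the right side of \eqref{eq:split} and $E_\xi(W\mid g)$ is the left side.

To find the constant in Step 1, take $\mu=m+n$. There is only one term, and it has $\Omega=\qb{m+n}{m}$. Formula \eqref{eq:d} gives $d_\alpha(m,k\mid p,h,g)=(p\alpha)^k$, so
\[
F(W)=\beta^{\xi_1}(p\alpha)^{\xi_1}(p\alpha\beta)^{\xi_2}=(p\alpha\beta)^{\xi}=E_\xi(W\mid g).
\]
The constant is $1$, and \eqref{eq:split} follows. Q.E.D.

\section{Proofs of Application to the Vertex Model}

\subsection{Proof of Proposition \ref{prop:factor}}\label{sec:factor}

Write $a$ for $a_i$. The entry of $K_a(\pi)$ from $(j_1,i_1)$ to $(i_2,j_2)$ is a sum over the occupation number $k\le\min(j_1,i_2)$ of the site with spin parameter $\gamma$. Its terms are
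\[
t_k=\Lambda_a^{\gamma,\,\alpha/\gamma}(k,j_1-k)\;\Lambda_{a\gamma Q^{2k}}^{\beta/\gamma,\,\alpha}(i_2-k,j_2).
\]
By \eqref{eq:reflect}, the two factors, divided by their values at $k=0$, are
\[
\frac{1-a\gamma Q^{2k}}{1-a\gamma}\,\frac{(a\gamma,\ \gamma,\ a\alpha Q^{j_1},\ Q^{-j_1})_k}{(Q,\ aQ,\ Q^{1-j_1}\gamma/\alpha,\ a\gamma Q^{j_1+1})_k}\Big(\frac Q\alpha\Big)^k
\]
and
\[
\frac{(a\beta Q^{i_2},\ Q^{1-M}/v,\ a\gamma Q^{M+1},\ Q^{-i_2})_k}{(Q^{1-i_2}\gamma/\beta,\ a\alpha\beta Q^M,\ Q^{-M},\ a\gamma Q^{i_2+1})_k}\,\alpha^k .
\]
Thus $\sum_kt_k$ is $t_0$ times a ${}_{10}W_9$. We write it in the normalization \eqref{eq:Vdef}, with a prefactor $C$. Applying \eqref{eq:Bailey} with $\theta=\alpha Q^{j_2}/\gamma$, and then \eqref{eq:reverse}, gives
\begin{align*}
\sum_kt_k&=C\,V_{j_1}\big(a\gamma;\ \gamma,\ a\beta Q^{i_2},\ Q^{1-M}/v,\ a\alpha Q^{j_1},\ a\gamma Q^{M+1},\ Q^{-i_2}\big)\\
&=C\,V_{j_1}\big(a\alpha Q^{j_2};\ \alpha Q^{j_2},\ avQ^{M},\ Q^{1-i_2}/\beta,\ a\alpha Q^{j_1},\ a\gamma Q^{M+1},\ Q^{-i_2}\big)\\
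&=C\,V_{j_1}\Big(\frac{Q^{-j_2}}{\kappa};\ \frac{\alpha Q^{j_1}}{\kappa},\ \frac{Q^{\delta}\beta}{\gamma},\ \frac{Q^{1-i_1}}{\beta\kappa},\ Q^{-j_2},\ \frac{Q^{\delta+1}\gamma}{\alpha},\ \frac{Q^{-i_1}}{\kappa}\Big).
\end{align*}
These are the parameters in \eqref{eq:weights}. So $S_a$ is the same $V_{j_1}$ times an explicit product $C'$. The Appendix checks that $C=C'$, using only \eqref{eq:reflect}. Q.E.D.

\subsection{Proof of Proposition \ref{prop:mirror}}\label{sec:mirror}

Inverting $Q,\alpha,\beta$ turns $\Lambda_0^{\alpha,\beta}(k,l)$ into $\Lambda_0^{\beta,\alpha}(l,k)$. Proposition~\ref{prop:factor} therefore gives $\Sd_{i,i+1}=K_0(\bar\pi)$, where $\bar\pi$ is the left-right mirror image of $\pi$. We have to compare
\begin{align*}
\bar\pi:&\quad(\beta,\alpha)\to(\beta,\alpha/\gamma,\gamma)\to(v,\gamma)\to(\alpha,\beta/\gamma,\gamma)\to(\alpha,\beta),\\
\pi^{-1}:&\quad(\beta,\alpha)\to(\gamma,\beta/\gamma,\alpha)\to(\gamma,v)\to(\gamma,\alpha/\gamma,\beta)\to(\alpha,\beta).
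\end{align*}
The other sites play no role. We apply both matrices to test functions of the form
\[
f_{A_1,A_2,\dots}(\xi)=\prod_{i}\ \prod_{N_{[1,i-1]}(\xi)\le r<N_{[1,i]}(\xi)}(A_i-\zeta Q^r),
\]
viewed as column vectors. The matrix of a merge sends $f_{\dots,A,\dots}$ to $f_{\dots,A,A,\dots}$. At $a=0$, the matrix of a split into $(\alpha,\beta)$ sends $f_{\dots,\beta A,A/\alpha,\dots}$ to $f_{\dots,A,\dots}$. Indeed, after rescaling $\zeta$ it is enough to treat one site with $A=\alpha$, and then \eqref{eq:PS} gives
\[
\sum_{k+l=n}\Lambda_0^{\alpha,\beta}(k,l)\,f_{\alpha\beta,1}(k,l)
=\alpha^n\frac{(\zeta,\beta)_n}{(\alpha\beta)_n}\;{}_3\varphi_2\left(\begin{matrix}Q^{-n},\ \alpha,\ \zeta/\alpha\beta\\ \zeta,\ Q^{1-n}/\beta\end{matrix};Q,Q\right)=f_\alpha(n).
\]
Apply these two rules to $f_{v,1}$, beginning with the last move:
\begin{align*}
\bar\pi:&\quad f_{v,1}\mapsto f_{v,1,1}\mapsto f_{\alpha,1}\mapsto f_{\alpha,\alpha,1}\mapsto f_{\alpha,\alpha/\gamma},\\
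\pi^{-1}:&\quad f_{v,1}\mapsto f_{v,v,1}\mapsto f_{v,\alpha/\gamma}\mapsto f_{v,\alpha/\gamma,\alpha/\gamma}\mapsto f_{\alpha,\alpha/\gamma}.
\end{align*}
The results agree for all $\zeta$. The polynomials $f_{v,1}(k,M-k)$, $0\le k\le M$, are linearly independent, because at $\zeta=Q^{1-l}$ the $k$th one vanishes for $k<l\le M$ and is nonzero for $l=k$. Hence $K_0(\bar\pi)=K_0(\pi^{-1})$. Q.E.D.

\subsection{Proof of Proposition \ref{prop:finite}}

Let $\alpha=Q^{-m}$, $\beta=Q^{-n}$, $j_1\le m$ and $i_1\le n$. The terms $t_k$ of Section~\ref{sec:factor} are regular at this point, for generic $a$ and for $a=0$. If $j_2>m$, they vanish because of the factor $(\alpha)_{j_2}$. If $i_2>n$, the $k$th term of \eqref{eq:weights} contains $(\beta Q^{\delta+k})_{j_1-k}$, which vanishes since $\delta+k\le i_1\le n<i_2$. The weight is then zero for generic $\alpha,a$, and by regularity also at our point. Thus $\check S$ gives weight zero to every transition from an admissible configuration to an inadmissible one. So does $\Sd$, because $\pi^{-1}$ is $\pi$ with $\alpha$ and $\beta$ interchanged.

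Next, $d_\alpha(\mu,\xi\mid p,h,g)$ is regular at $\alpha=Q^{-m}$ if $\xi\le m$. It is also regular if $\mu\le m$, since $(\alpha Q^\mu)_k/(\alpha)_k=(\alpha Q^k)_\mu/(\alpha)_\mu$. So $D$ is finite whenever one of its arguments is admissible. In an admissible entry of the relation in Theorem~\ref{thm:local}, the inadmissible terms of both sums therefore vanish.

Finally, put $b_i=g_i/p_i=bQ^{N_{[1,i-1]}(\mu+\xi-2I)}$. The $i$th factors of $D$ and $\mathcal D_c$ contain the same ${}_3\varphi_2$ and the same power of $q$. Their quotient is
\[
\frac{(b_i\alpha_iQ^{\mu_i})_{\xi_i}}{(b_i\alpha_iQ^{\mu_i})_{2I_i-\mu_i}}=(b_i)_{\mu_i+\xi_i-2I_i}.
\]
By \eqref{eq:reflect}, these multiply to $(b)_{N_{[1,N]}(\mu+\xi-2I)}$. Q.E.D.

\section{Appendix: Matching of Prefactors}

We verify the equality $C=C'$ from Section~\ref{sec:factor}. Put
\[
R=\frac{(Q)_{i_1}(\alpha)_{j_2}(\beta/\gamma)_\delta}{(Q)_{i_2}(Q)_{j_2}(\alpha)_{j_1}(v)_M}.
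\]
By \eqref{eq:Lambda} and \eqref{eq:Vdef},
\begin{align*}
t_0&=\gamma^{j_1}\frac{(\alpha/\gamma,\,aQ)_{j_1}}{(\alpha,\,a\gamma Q)_{j_1}}\cdot\qb{M}{j_2}\Big(\frac\beta\gamma\Big)^{j_2}
\frac{(\beta/\gamma,\,a\alpha\beta Q^M)_{i_2}\,(\alpha,\,a\gamma Q^{i_2+1})_{j_2}}{(v)_M\,(a\beta Q^{i_2})_{i_2}\,(a\beta Q^{2i_2+1})_{j_2}},\\
C&=\frac{t_0\,(a\gamma)^{j_1}\,(a\gamma Q)_{j_1}}{(aQ,\ a\alpha\beta Q^M,\ a\gamma Q^{i_2+1},\ Q^{1-i_2}\gamma/\beta,\ Q^{1-j_1}\gamma/\alpha,\ Q^{-M})_{j_1}}.
\end{align*}
Reflect the last three symbols in the denominator and cancel. This leaves
\begin{equation}\label{eq:C}
C=(-a\alpha\beta)^{j_1}\Big(\frac\beta\gamma\Big)^{j_2}Q^{j_1(2i_2+j_2)-\binom{j_1+1}2}\;R\;
\frac{(a\gamma Q^{i_2+j_1+1})_{j_2-j_1}\,(a\alpha\beta Q^{M+j_1})_\delta}{(a\beta Q^{i_2})_{i_2}\,(a\beta Q^{2i_2+1})_{j_2}}.
\end{equation}

On the other side, $C'$ is the product of the first two lines of \eqref{eq:weights} and
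\[
\frac{(Q^{-j_2}/\kappa)^{j_1}\,(Q^{1-j_2}/\kappa)_{j_1}}{(Q^{1-j_1-j_2}/\alpha,\ Q^{1-i_1}\gamma/\beta\kappa,\ \beta Q^\delta,\ Q/\kappa,\ Q^{-i_1}\alpha/\gamma\kappa,\ Q^{\delta+1})_{j_1}}.
\]
Here $(Q^{\delta+1})_{j_2}/(Q^{\delta+1})_{j_1}$ stands for $(Q)_{i_1}/(Q)_{i_2}$. This agrees with the convention after \eqref{eq:weights}, because $(Q)_{i_2}(Q^{\delta+k+1})_{j_2-k}=(Q)_{i_1}(Q^{\delta+k+1})_{j_1-k}$ for $k\le\min(j_1,j_2)$. Cancelling and inserting $\kappa=a\alpha Q^{2j_1}$, we get
\[
C'=\alpha^\delta\Big(\frac{Q^{-j_2-2j_1}}{a\gamma}\Big)^{j_1}R\;\frac{(\alpha Q^{j_2})_{j_1}}{(Q^{1-j_1-j_2}/\alpha)_{j_1}}\cdot
\frac{(Q^{-M}/a\gamma)_{j_2-j_1}\,(Q^{j_2+1-2M}/a\alpha\beta)_\delta}{(Q^{1-2i_2}/a\beta)_{i_2}\,(Q^{j_2-2M}/a\beta)_{j_2}}.
\]
By reflection, the fraction following $R$ equals $(-\alpha Q^{j_2})^{j_1}Q^{\binom{j_1}2}$, and the four symbols in the last fraction become the four symbols in \eqref{eq:C}. The resulting monomial is $(-a\alpha\beta)^{j_1}(\beta/\gamma)^{j_2}Q^{e}$, where
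\begin{align*}
e={}&-2j_1^2+\binom{j_1}2-M(j_2-j_1)+\binom{j_2-j_1}2+(j_2+1-2M)\delta+\binom\delta2\\
&+(2i_2-1)i_2-\binom{i_2}2+(2M-j_2)j_2-\binom{j_2}2 .
\end{align*}
With $M=i_2+j_2$ and $\delta=i_2-j_1$, this is $e=j_1(2i_2+j_2)-\binom{j_1+1}2$. Hence $C'=C$. Q.E.D.

\begin{thebibliography}{99}

\bibitem{AA18} A. Aggarwal. Dynamical stochastic higher spin vertex models. \emph{Selecta Math. (N.S.)}, 24(3):2659--2735, 2018.

\bibitem{BOR17} A. Borodin. Symmetric elliptic functions, IRF models, and dynamic exclusion processes. \emph{J. Eur. Math. Soc.}, 22(5):1353--1421, 2020.

\bibitem{BC20} A. Borodin and I. Corwin. Dynamic ASEP, duality, and continuous $q^{-1}$-Hermite polynomials. \emph{Int. Math. Res. Not.}, (3):641--668, 2020.

\bibitem{BM16} G. Bosnjak and V. V. Mangazeev. Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$. \emph{J. Phys. A}, 49:495204, 2016. arXiv:1607.07968.

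\bibitem{CP16} I. Corwin and L. Petrov. Stochastic higher spin vertex models on the line. \emph{Comm. Math. Phys.}, 343:651--700, 2016.

\bibitem{GR04} G. Gasper and M. Rahman. \emph{Basic Hypergeometric Series}. Cambridge University Press, second edition, 2004.

\bibitem{GW24} W. Groenevelt and C. Wagenaar. A generalized dynamic asymmetric exclusion process: orthogonal dualities and degenerations. \emph{J. Phys. A}, 57:375202, 2024.

\bibitem{KS96} F. Knop and S. Sahi. Difference equations and symmetric polynomials defined by their zeros. \emph{Int. Math. Res. Not.}, (10):473--486, 1996.

\bibitem{KVdJ98} H. T. Koelink and J. Van der Jeugt. Convolutions for orthogonal polynomials from Lie and quantum algebra representations. \emph{SIAM J. Math. Anal.}, 29:794--822, 1998.

\bibitem{Kuan19} J. Kuan. Stochastic fusion of interacting particle systems and duality functions. arXiv:1908.02359.

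\bibitem{KZ} J. Kuan and Z. Zhou. Orthogonal dualities of dynamic stochastic higher spin vertex models, using the Drinfeld twister. arXiv:2305.17602.

\bibitem{KMMO16} A. Kuniba, V. V. Mangazeev, S. Maruyama, and M. Okado. Stochastic $R$ matrix for $U_q(A_n^{(1)})$. \emph{Nuclear Phys. B}, 913:248--277, 2016.

\bibitem{LVdJ07} S. Lievens and J. Van der Jeugt. Symmetry groups of Bailey's transformations for ${}_{10}\phi_9$-series. \emph{J. Comput. Appl. Math.}, 206:498--519, 2007.

\bibitem{Mac95} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

\bibitem{RS17} F. Redig and F. Sau. Generalized immediate exchange models and their symmetries. \emph{Stochastic Process. Appl.}, 127:3251--3267, 2017. arXiv:1606.08692.

\bibitem{Ros07} H. Rosengren. An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic). \emph{Ramanujan J.}, 13:131--166, 2007. arXiv:math/0312310.

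\bibitem{Wag25} C. Wagenaar. Dynamic generalizations of the asymmetric inclusion process, asymmetric Brownian energy process and their dualities. arXiv:2502.12709.

\end{thebibliography}

\end{document}
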